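\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\AGL}{\mathrm{AGL}}\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\meo}{meo}\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
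\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Element orders in primitive groups]{Primitive permutation groups with elements of order exceeding the square root of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Morris, Praeger and Spiga classified the primitive permutation groups of degree $n$ with an element of order at least $n/4$. We lower the threshold to $c\sqrt n$, with $c$ an absolute constant, for primitive groups of all types, including affine type. Every family in the resulting list is needed. We also describe, for each $\alpha>0$, the primitive groups with an element of order at least $n^\alpha$, and we find asymptotically sharp bounds on the number of simple factors of the socle for the two principal families.
\end{abstract}
\maketitle

\section{Introduction}

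Write $\meo(G)$ for the largest order of an element of a finite group $G$. A theorem of Landau~\cite{La} says that
\begin{equation}\label{landau}
\log\meo(\Sym(n))=(1+o(1))\sqrt{n\log n}.
\end{equation}
Most primitive subgroups of $\Sym(n)$ behave very differently. Guest, Morris, Praeger and Spiga~\cite[Theorem~1.3]{GMPS} proved that if $G$ is primitive of degree $n$, with non-abelian socle and with $\meo(G)\ge n/4$, then, apart from an explicit finite list, the socle is $\Alt(m)^\ell$ acting on tuples of $k$-subsets or $\PSL_d(q)^\ell$ acting on tuples of points or hyperplanes. They treated affine groups, with the same threshold, in~\cite{GMPSaff}. Guest and Spiga~\cite{GS} later showed that $\meo(G)\le n$ outside the first of these families. As far as we know, no classification has been obtained with a threshold below $n/4$. This paper addresses the following problem.
\begin{center}
\emph{Describe the primitive groups of degree $n$ that contain an element\\ whose order is at least a given power of $n$.}
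\end{center}

We need one convention for affine groups. If $G=V\rtimes G_0$ is primitive, with $V$ a vector space over $\F_p$, choose any decomposition $V=W_1\oplus\dots\oplus W_\ell$ whose summands are permuted by $G_0$, with $\ell$ as large as possible. Put $W=W_1$, and let $H$ be the group induced on $W$ by its stabilizer in $G_0$. Then $H$ is an irreducible primitive linear group and $G\le (W\rtimes H)\wr\Sym(\ell)$. A \emph{component} of $H$ is a quasisimple subnormal subgroup. Actions and modules of a group are always specified up to automorphisms of that group.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a finite primitive group of degree $n$ with socle $N$, and $\meo(G)\ge c\sqrt n$, then one of the following holds, where $\ell\ge1$:
\begin{enumerate}
\item $N=\Alt(m)^\ell$, acting on $\ell$-tuples of $k$-subsets of $\{1,\dots,m\}$;
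\item $N=T^\ell$, acting coordinatewise on $\Delta^\ell$, with $(T,\Delta)$ in Table~$\ref{tabAS}$;
\item $N=\PSL_2(q)^2$, acting on the cosets of a diagonal subgroup;
\item $G$ is affine and $(H,W)$ is in Table~$\ref{tabHA}$.
\end{enumerate}
Whatever the value of $c$, none of these cases and no line of either table can be omitted.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|l|l|}\hline
Line&Simple group $T$&$\Delta$\\\hline
1&$\PSL_d(q)$, $d\ge2$&$1$-spaces\\
2&$\PSL_d(q)$, $d\ge4$&$2$-spaces\\
3&$\PSL_d(q)$, $d\ge3$&incident point--hyperplane pairs\\
4&$\PSU_d(q)$, $\PSp_d(q)$, $\POm_d^\varepsilon(q)$&singular $1$-spaces\\
5&$\POm_d^\pm(q)$, $d\ge4$ even&an orbit of non-singular $1$-spaces\\
6&$\PSL_6(q)$, $\PSU_6(q)$&$3$-spaces, totally singular for $\PSU_6(q)$\\
7&$\PSL_d(2)$, $d\ge3$&non-incident point--hyperplane pairs\\
8&$\Sp_d(2)$, $d\ge6$&quadratic forms of a given type\\\hline
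\end{tabular}
\smallskip
\caption{The actions in Theorem~\ref{main}(2)}\label{tabAS}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|l|l|}\hline
Line&A component of $H$&$W$\\\hline
1&---&$\F_q$, with $H\le\GamL_1(q)$\\
2&$\SL_d(q)$, $\SU_d(q)$, $\Sp_d(q)$, $\Omega_d^\varepsilon(q)$&the natural module\\
3&$\SL_d(q)$&the sum of two copies of the natural module\\
4&$\SL_2(q)$&$(\F_{q^k})^2$, with $k\ge3$ and $H\le\GamL_2(q^k)$\\
5&an image of $\SL_3(q^2)$&the $3\times3$ Hermitian matrices over $\F_{q^2}$\\\hline
\end{tabular}
\smallskip
\caption{The linear groups in Theorem~\ref{main}(4)}\label{tabHA}
\end{table}

\begin{remark}
For this list, the order of magnitude $\sqrt n$ cannot be lowered: the Suzuki group ${}^2B_2(q)$ has degree $q^2+1$ and contains an element of order $q+\sqrt{2q}+1$. We do not compute $c$, so for small degrees the explicit lists in~\cite{GMPS,GMPSaff} remain the better tool.

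Primitive groups containing a permutation with at most two cycles were classified by M\"uller~\cite{Mu}, and this was extended to four cycles in~\cite{GMPScyc}. By Theorem~\ref{main}, outside cases (1)--(4) every element has more than $\sqrt n/c$ cycles.
\end{remark}

Our second result shows how far the threshold in~\cite[Theorem~1.3]{GMPS} can be lowered before a new infinite family with non-abelian socle appears.

\begin{theorem}\label{threequarters}
There is an absolute constant $c'$ such that every primitive group $G$ of degree $n$ with $\meo(G)\ge c'n^{3/4}$ is as in Theorem~$\ref{main}(1)$, or arises from line~$1$ of Table~$\ref{tabAS}$, from line~$1$ of Table~$\ref{tabHA}$, or from line~$2$ of Table~$\ref{tabHA}$ with component $\SL_d(q)$. The exponent $3/4$ is best possible.
\end{theorem}

For smaller exponents we have a coarser description. The \emph{subspace actions} of the classical groups are listed in Table~\ref{tabD} below, each with a parameter $k$. The \emph{weight} of such an action is $k$ for $\PSL_d(q)$ acting on $k$-spaces, and $2k$ in all other cases. Similarly, the sum of $k$ copies of the natural module of a quasisimple classical group has \emph{weight} $k$ for $\SL_d(q)$, and $2k$ for the other groups.

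\begin{theorem}\label{anypower}
For each $\alpha>0$ there is a constant $b$ such that, if $G$ is primitive of degree $n$ with socle $N$ and $\meo(G)\ge n^\alpha$, then one of the following holds:
\begin{enumerate}
\item $G$ is as in Theorem~$\ref{main}(1)$;
\item $N=T^\ell$ acts coordinatewise on $\Delta^\ell$, where $T$ is classical and acts on $\Delta$ in a subspace action of weight at most $1/\alpha$;
\item $G$ is affine, and $H$ has a classical component for which $W$ is a sum of copies of the natural module, of weight at most $1/\alpha$;
\item $n\le b$; or $N=T^\ell$ with $\ell\le b$ and $T$ of Lie type of rank at most $b$; or $G$ is affine with $\ell\le b$ and $H\le\GamL_e(Q)$, where $|W|=Q^e$ and $e\le b$.
\end{enumerate}
\end{theorem}

The bound $1/\alpha$ is attained, since a Singer cycle of $\PGL_d(q)$ has order at least $n^{1/k}$ in the action on $k$-spaces. Finally, \cite[Theorem~1.3]{GMPS} includes the statement that $\ell$ is bounded in terms of $T$. At the threshold $\sqrt n$ we can determine this bound asymptotically for the two principal families.

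\begin{theorem}\label{length}
Let $G$ be as in case $(1)$ or $(2)$ of Theorem~$\ref{main}$, with socle $T^\ell$ and with $\meo(G)\ge\sqrt n$. If $T=\Alt(m)$, then $\ell\le(2+o(1))m/\log m$. If $T$ is classical of dimension $d$, then $\ell=O(d)$, and if $T=\PSL_d(q)$, then $\ell\le(6/\pi^2+o(1))d$ as $d\to\infty$, uniformly in $q$. The constants $2$ and $6/\pi^2$ are best possible.
\end{theorem}

\subsection{Comments on the proof of Theorem~\ref{main}}
Like~\cite{GMPS}, we use the classification of finite simple groups and the O'Nan--Scott theorem~\cite{LPS}, with the eight types HA, AS, PA, HS, HC, SD, CD and TW named as in~\cite{Pr}. We take from~\cite{GMPS} the bounds on element orders in classical groups, and the use of Lang's theorem to handle field automorphisms (see also~\cite{Mu}). For affine groups we use the standard tensor decomposition of a primitive linear group, as in~\cite{As,LSh}. Theorem~\ref{anypower} is close in form to the known descriptions of primitive groups with large order or large base~\cite{JP,Li,LSh}.

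The main new difficulty is that a bound $\meo(K)\le C|\Delta|^{1/2}$ for a group $K$ acting on $\Delta$ gives only $C^\ell\sqrt n$ for $K\wr\Sym(\ell)$. This loss can be real: lines 7 and 8 of Table~\ref{tabAS} are needed only because $\ell$ is unbounded. We therefore prove Theorem~\ref{anypower} first. It reduces the question of uniformity in $\ell$ to three families of actions, for which we show that large element orders must have common factors.

\subsection{Structure of the paper}
Section~\ref{sec:orders} contains general bounds on element orders. Almost simple groups are treated in Section~\ref{sec:AS} and primitive linear groups in Section~\ref{sec:linear}. We prove Theorem~\ref{anypower} in Section~\ref{sec:any}, Theorem~\ref{main} in Section~\ref{sec:main}, and the other two theorems in Section~\ref{sec:last}.

\section{Element orders in simple groups and wreath products}\label{sec:orders}

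\begin{notation}
We write $A\ll B$, or $B\gg A$, if $A\le CB$ for an absolute constant $C$. The exponent of a group $K$ is $\exp(K)$, and $m(T)$ is the least degree of a faithful permutation representation of $T$. If $T$ is a simple group of Lie type over $\F_q$, with $q=p^f$, its \emph{rank} $r$ and \emph{dimension} $\dim T$ are those of the ambient algebraic group, except that both are halved for Suzuki and Ree groups. Thus $\PSU_d(q)\le\PSL_d(q^2)$ has rank $d-1$, and ${}^2B_2(q)$ has rank $1$. (When we speak of a classical group of dimension $d$, we refer as usual to its natural module.) The order formulae give
\begin{equation}\label{order}
|T|\gg q^{\dim T}/r,\qquad \dim T\ge r(r+2),\qquad |\Out(T)|\ll rf.
\end{equation}
\end{notation}

\begin{lemma}\label{wreath}
Let $K$ be a non-trivial finite group.
\begin{enumerate}
\item[(i)] $\meo(K\wr\Sym(\ell))$ is at most $\meo(K)^\ell$, and at most $\exp(K)\meo(\Sym(\ell))\le 2^\ell\exp(K)$.
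\item[(ii)] For $\alpha,b>0$ there is $\ell_0=\ell_0(\alpha,b)$ such that, if $y\ge2$, $|K|\le y^b$ and $\ell\ge\ell_0$, then $\meo(K\wr\Sym(\ell))<y^{\alpha\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the image of $g\in K\wr\Sym(\ell)$ in $\Sym(\ell)$ have cycle lengths $\lambda_i$, and let $y_i\in K$ be the product of the coordinates of $g$ along the $i$th cycle. Then
\begin{equation}\label{cycles}
|g|=\lcm_i(\lambda_i|y_i|).
\end{equation}
This gives (i), because $\lambda M\le M^\lambda$ for integers $\lambda\ge1$ and $M\ge2$. For large $\ell$ we have $b<\alpha\ell/2$, and $\meo(\Sym(\ell))\le2^{\alpha\ell/2}$ by~\eqref{landau}. So (ii) follows from (i).
\end{proof}

The next lemma is the argument used in the proof of~\cite[Theorem~2.16]{GMPS}.

\begin{lemma}\label{lang}
Let $\sigma$ be a Steinberg endomorphism of a connected algebraic group $\mathbf X$, and let $\mathbf X_\sigma$ be its group of fixed points. Form $\mathbf X_{\sigma^k}\rtimes\langle\sigma\rangle$, with $\langle\sigma\rangle$ of order $k$. If an element $g$ of this group maps to a generator of $\langle\sigma\rangle$, then $|g|\le k\meo(\mathbf X_\sigma)$.
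\end{lemma}
\begin{proof}
Replacing $g$ by another generator of $\langle g\rangle$, we may write $g=x\sigma^{-1}$. By the Lang--Steinberg theorem, $x=aa^{-\sigma}$ for some $a\in\mathbf X$. Then $g^k=aa^{-\sigma^k}$, and its conjugate $a^{-\sigma^k}a$ is fixed by $\sigma$, because $a^\sigma=x^{-1}a$ and $x^{\sigma^k}=x$.
\end{proof}

We shall often use the equality $\meo(\PGL_d(q))=(q^d-1)/(q-1)$, for which see~\cite[Corollary~2.7]{GMPS}.

\begin{lemma}\label{rank}
If $T$ is a simple group of Lie type of rank $r$ over $\F_q$, then $\meo(\Aut(T))\ll q^r$. If $T$ is any non-abelian simple group not of the form $\PSL_2(q)$, then $\meo(\Aut(T))\ll|T|^{1/4}$.
\end{lemma}
\begin{proof}
For classical groups the first bound is contained in~\cite[Theorem~2.16 and Table~3]{GMPS}. Let $T$ be exceptional. Then $\meo(T)\ll q^r$. For odd $p$ this follows from the exact values in~\cite{KS}, while for $p=2$ unipotent elements have bounded order and maximal tori have order $\ll q^r$. Hence $\meo(\Inndiag(T))\ll q^r$.

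Let $\mathbf X$ be the ambient adjoint group. Let $\phi$ be its standard $p$-power Frobenius map, or the square root of this map for Suzuki and Ree groups. Put $\delta=2$ for ${}^2E_6$, $\delta=3$ for ${}^3D_4$, and $\delta=1$ otherwise. The group $\Inndiag(T)\rtimes\langle\phi\rangle$ has index at most $2$ in $\Aut(T)$ and lies in $\mathbf X_{\phi^{\delta f}}\rtimes\langle\phi\rangle$. Let $g$ be one of its elements, with image of order $k$ in $\langle\phi\rangle$. If $k\le6$, then $|g|\le6\meo(\Inndiag(T))$. Otherwise apply Lemma~\ref{lang} with $\sigma=\phi^{\delta f/k}$, and apply the previous paragraph to $\mathbf X_\sigma$. We obtain $|g|\ll kq^{r\delta/k}\le3fq^{r/2}\ll q^r$.

The second bound follows from~\eqref{landau} for alternating groups. For groups of Lie type it follows from the first bound and~\eqref{order}, as $\dim T\ge4r$ except in type $A_1$.
\end{proof}

\section{Primitive actions of almost simple groups}\label{sec:AS}

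In this section $K$ is an almost simple primitive group on $\Delta$ with socle $T$. If $T$ is classical, we take it to be $\PSL_d(q)$ with $d\ge2$, $\PSU_d(q)$ with $d\ge3$, $\PSp_d(q)$ with $d\ge4$, or $\POm^\varepsilon_d(q)$ with $d\ge7$ (and $q$ odd if $d$ is odd). The action is a \emph{subspace action} if $\Delta$ is isomorphic, as a $T$-set, to an orbit of one of the kinds in Table~\ref{tabD}, where $1\le k\le d/2$. The orders of the stabilizers~\cite[\S\S4.1, 4.8]{KL} give $q^D\ll|\Delta|\ll q^D$, with $D$ as in the table.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
$T$&Objects&$D$\\\hline
$\PSL_d(q)$&$k$-spaces&$k(d-k)$\\
&pairs $U<U'$ of dimensions $k<d-k$&$k(2d-3k)$\\
&complementary pairs of dimensions $k<d-k$&$2k(d-k)$\\\hline
$\PSU_d(q)$&totally singular $k$-spaces&$k(2d-3k)$\\
&non-degenerate $k$-spaces&$2k(d-k)$\\\hline
$\PSp_d(q)$&totally singular $k$-spaces&$k(d-k)-k(k-1)/2$\\
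&non-degenerate $k$-spaces, $k$ even&$k(d-k)$\\
&quadratic forms, $q$ even (put $k=1$)&$d$\\\hline
$\POm^\varepsilon_d(q)$&totally singular $k$-spaces&$k(d-k)-k(k+1)/2$\\
&non-degenerate $k$-spaces&$k(d-k)$\\
&non-singular $1$-spaces, $q$ even ($k=1$)&$d-1$\\\hline
\end{tabular}
\smallskip
\caption{Subspace actions}\label{tabD}
\end{table}

We use two known facts about the remaining actions.
\begin{enumerate}
\item[(A)] If $T=\Alt(m)$ with $m$ large, and $\Delta$ is not the set of $k$-subsets for any $k$, then $|\Delta|\ge1.7^m$. This is~\cite[Lemma~5.6]{GMPS} for an imprimitive point stabilizer, and a primitive point stabilizer has order at most $4^m$ by~\cite{PS}.
\item[(B)] Let $T$ be linear or unitary with $d\ge7$, symplectic with $d\ge8$, or orthogonal with $d\ge9$. If the action is not a subspace action, then $K$ has a base of size at most $4$, by a theorem of Burness~\cite{Bu}. In particular $|\Delta|\ge|T|^{1/4}$.
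\end{enumerate}

\begin{proposition}\label{AS}
Suppose that $(T,\Delta)$ is not $\Alt(m)$ acting on $k$-subsets.
\begin{enumerate}
\item[(i)] If $(T,\Delta)$ is not in Table~$\ref{tabAS}$, then $\meo(K)\ll|\Delta|^{1/2}$.
\item[(ii)] If $(T,\Delta)$ is not in line~$1$ of Table~$\ref{tabAS}$, then $\meo(K)\ll|\Delta|^{3/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We may ignore finitely many groups $T$, and alternating groups are covered by (A) and~\eqref{landau}. By Lemma~\ref{rank} it suffices to prove that $|\Delta|\gg q^{2r}$ when $T$ has Lie type. For the types
\[
{}^2B_2,\ {}^2G_2,\ G_2,\ {}^2F_4,\ {}^3D_4,\ F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8
\]
we have $m(T)\gg q^a$ with $a=2,3,5,10,9,15,16,21,27,57$ respectively~\cite[Table~4]{GMPS}. In each case $a\ge2r$. So let $T$ be classical.

For subspace actions we solve the inequality $D<2r$. Since $D$ is concave in $k$, this only requires the first few values of $k$ and the largest one. For $k=1$ the solutions are the actions in lines 1, 3, 4 and 5 of Table~\ref{tabAS}. For $k\ge2$ they are those in lines 2 and 6, together with $\PSU_4(q)$ and $\PSp_4(q)$ on totally singular $2$-spaces and $\POm_8^+(q)$ on totally singular $4$-spaces. These last three belong to line 4, by the isomorphisms $\PSU_4(q)\cong\POm_6^-(q)$ and $\PSp_4(q)\cong\POm_5(q)$ and the graph automorphisms of $\Sp_4(2^f)$ and $\POm_8^+(q)$.

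Now suppose that the action is not a subspace action. For the groups in (B) we have $\dim T\ge8r$, and~\eqref{order} gives $|\Delta|\ge|T|^{1/4}\gg q^{2r}$. For the other groups, the maximal subgroups of $K$, including novelties, are listed in~\cite[Chapter~8]{BHR}. These lists show that a point stabilizer in $T$ has order $\ll q^h$, with $h$ as follows and with three exceptions. Here $\PSL^+=\PSL$ and $\PSL^-=\PSU$.
\[
\begin{array}{c|cccccccc}
T&\PSL_2&\PSL_3^\pm&\PSL_4^\pm&\PSL_5^\pm&\PSL_6^\pm&\PSp_4&\PSp_6,\ \POm_7&\POm_8^\pm\\\hline
\dim T-2r&1&4&9&16&25&6&15&20\\
h&1&4&15/2&12&21&6&14&17
\end{array}
\]
The exceptions are $\PGL_2(q^{1/2})$ in $\PSL_2(q)$, the subgroups of type $\Sp_4(q)$ in $\PSL_4^\pm(q)$, and the irreducible subgroups $\Omega_7(q)$ or $\Sp_6(q)$ of $\POm_8^+(q)$. They give line 5 of Table~\ref{tabAS} with $d=4$, $6$ and $8$. In all other cases $|\Delta|\gg q^{\dim T-h}\ge q^{2r}$.

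(ii) By (i) we need only consider lines 2--8. The ratio $r/D$ is $(d-1)/(2d-4)\le3/4$ in line 2, is $3/4$ for $\POm_6^\pm(q)$ in line 4, and is at most $2/3$ for every other action in these lines that does not also occur in line 1. Now apply Lemma~\ref{rank}.
\end{proof}

\section{Element orders for primitive linear groups}\label{sec:linear}

In this section $W$ is a finite vector space over $\F_p$ and $H\le\GL(W)$ is irreducible and primitive. We begin by setting up the tensor decomposition in the form we need.

\begin{notation}\label{factors}
Let $F$ be a subfield of $\End(W)$ that contains $\F_p$, is normalized by $H$, and has order $Q$ as large as possible. Put $e=\dim_FW$, so that $H\le\GamL_e(Q)$. Put $Z=F^\times$, $\hat H=HZ$ and $L=\hat H\cap\GL_e(Q)$.

Suppose that $Z\le M\le L$ and $M\trianglelefteq\hat H$. By Clifford's theorem and primitivity, $W$ is a homogeneous $\F_pM$-module, so $M$ spans a simple algebra. Its centre is a field that contains $F$ and is normalized by $H$, and so equals $F$. Thus $M$ spans a full matrix algebra over $F$, and $Z(M)=Z$.

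Choose a maximal family $M_1,\dots,M_s$ of pairwise commuting subgroups of $L$ containing $Z$ such that each $M_i/Z$ is a minimal normal subgroup of $\hat H/Z$. Each $M_i$ is non-abelian, so maximality gives $C_L(M_1\cdots M_s)=Z$. If $M_i/Z$ is abelian, we call $M_i$ a \emph{factor}. Otherwise $M_i$ is a central product of $Z$ and some quasisimple groups, and we call each of these quasisimple groups a \emph{factor}. They lie in $L'\le H$, so they are components of $H$.

Let $X_1,\dots,X_t$ be all the factors. They commute pairwise and are permuted by $L$. The $F$-span of $X_j$ is semisimple, by Clifford's theorem, and its centre is central in the span of the corresponding $M_i$. So it is a full matrix algebra over $F$, of degree $u_j\ge2$ say. These algebras generate their tensor product, and therefore
\begin{equation}\label{divides}
u_1\cdots u_t\ \text{ divides }\ e.
\end{equation}
We regard $X_j$ as an absolutely irreducible subgroup of $\GL_{u_j}(Q)$. By the Skolem--Noether theorem, $N_L(X_j)/C_L(X_j)$ embeds in $\PGL_{u_j}(Q)$. Writing $\nu_j$ for the largest element order of this quotient, we have
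\begin{equation}\label{trivial}
2\le\nu_j\le2Q^{u_j-1}\le Q^{u_j}.
\end{equation}
\end{notation}

\begin{lemma}\label{product}
We have $\meo(W\rtimes L)\le Q\nu_1\cdots\nu_t$. Every element of $W\rtimes\hat H$ outside $W\rtimes L$ has order $\ll|W|^{1/2}$.
\end{lemma}
\begin{proof}
Let $h\in L$. If $X_j$ lies in a cycle of length $\lambda$ of $h$ on the factors, then for some $a\le\nu_j$ the element $h^{\lambda a}$ centralizes $X_j$, and hence every factor in that cycle. Since $\lambda\nu_j\le\nu_j^\lambda$, the order of $h$ modulo $Z$ is at most $\nu_1\cdots\nu_t$. The elements of $W\rtimes Z$ have order at most $Q$, and the first claim follows.

For any prime power $w$, the group $\AGL_e(w)$ embeds in $\PGL_{e+1}(w)$, so its elements have order at most $2w^e$. By Lemma~\ref{lang}, an element inducing an automorphism of order $k\ge2$ on $F$ has order at most $2k|W|^{1/k}$. As $k\le\log_2|W|$, this is $\ll|W|^{1/2}$.
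\end{proof}

Consider a single factor $X$, with parameters $u$ and $\nu$. We call $X$ \emph{natural} if it is quasisimple and is conjugate in $\GL_u(Q)$ to one of
\[
\SL_u(q),\ \Sp_u(q),\ \Omega_u^\varepsilon(q)\ \text{ with }Q=q^k,\qquad\text{or}\qquad\SU_u(q)\ \text{ with }Q=q^{2k},
\]
where $u\ge3$ except for $\SL_u(q)$. In this case $W$ is, as an $\F_pX$-module, the sum of $ke/u$ copies of the natural module, and Lemma~\ref{rank} gives
\begin{equation}\label{natural}
\nu\ll Q^{(u-1)/k}\ \text{ if }X=\SL_u(q),\qquad\nu\ll Q^{\lfloor u/2\rfloor/k}\ \text{ otherwise.}
\end{equation}
We call $X$ \emph{Hermitian} if $u=9$ and $X$ is the image of $\SL_3(Q^2)$ acting on Hermitian matrices. In this case $\nu\ll Q^4$.

\begin{lemma}\label{nonnatural}
Suppose that the factor $X$ is not natural. Then
\begin{enumerate}
\item[(i)] $\log_Q\nu\ll\sqrt u\log u$;
\item[(ii)] $\nu\ll Q^{u/2-1}$, unless $X$ is Hermitian.
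\end{enumerate}
\end{lemma}
\begin{proof}
Since $Q\ge2$, both parts hold whenever $\log\nu\ll\sqrt u\log u$. We first deal with the cases where this stronger bound is true.

Suppose that $X/Z$ is an elementary abelian $\rho$-group. As $Z(X)=Z$, representatives of distinct cosets of $Z$ are eigenvectors for distinct characters of $X$ acting by conjugation. They therefore form a basis of the span of $X$, and $|X/Z|=u^2$. Automorphisms of $X/Z$ have order less than $u^2$, and an automorphism of $X$ that is trivial on $Z$ and on $X/Z$ has order dividing $\rho\le u$. So $\nu\le u^3$.

Now let $X$ be quasisimple and put $T=X/Z(X)$, so that $\nu\le\meo(\Aut(T))$. We may ignore finitely many groups $T$. If $T=\Alt(m)$ with $m\ge9$, then $u\ge m-2$ by~\cite[Proposition~5.3.7]{KL}, and we use~\eqref{landau}. If $T$ has Lie type and rank $r$ over $\F_q$, with $p\nmid q$, then the Landazuri--Seitz bounds~\cite[Table~5.3.A]{KL} give $u\gg q^r$, so $\nu\ll u$ by Lemma~\ref{rank}.

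It remains to treat $T$ of rank $r$ over $\F_q$ with $p\mid q$. Here $\nu\ll q^r$. Let $U$ be the $u$-dimensional module for $X$, and let $\F_{Q_1}\subseteq F$ be the smallest field over which it is realized. Let $R$ be the least dimension of a non-trivial irreducible projective representation of $T$ in characteristic $p$. Then $R\ge r+1$, with equality only for linear and unitary groups. We use the following consequence of Steinberg's theorems~\cite[Proposition~5.4.6 and Remark~5.4.7]{KL}. There are positive integers $j$ and $\delta$ with
\[
q^\delta=Q_1^{\,j},\qquad u\ge R^j.
\]
Here $\delta=1$, unless $T$ has type ${}^2A$, ${}^2D$, ${}^2E_6$ or ${}^3D_4$ and $U$ is not invariant under the graph automorphism, in which case $\delta$ is the order of that automorphism. Moreover, if $\delta=1$ and $T$ is linear or unitary, then over $\overline{\F}_p$ the module $U$ is a tensor product $Y\otimes Y^{(Q_1)}\otimes\cdots$ of $j$ Frobenius twists of a module $Y$, which is self-dual in the unitary case.

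\smallskip
\noindent\textsc{Case $j\ge2$.} We have $\nu\ll Q^{jr}$, with $r<\sqrt u$ and $j\le\log_2u$. This proves (i). Part (ii) holds if $u\ge2jr+2$, and $(r+1)^j\ge2jr+2$ unless $j=2$ and $r\le2$. Part (ii) also holds if $q\le Q$, since $u\ge(r+1)^2\ge2r+2$. So we may assume that $j=2$, $r\le2$, $u\le4r+1$ and $q>Q$. The last condition forces $\delta=1$, $Q_1=Q$ and $q=Q^2$. If $r=1$, then $\dim Y=2$ and $X=\Omega_4^-(Q)$, which is natural. If $r=2$, then $\dim Y=3$. As $Y$ is then not self-dual, $T$ is linear and $X$ is Hermitian.

\smallskip
\noindent\textsc{Case $j=1$.} We have $\nu\ll Q^{r/\delta}$. We use the lists of small modules in~\cite{Lu} (see also~\cite[Proposition~5.4.11]{KL}). As $X$ is not natural, they give $u\gg r^2$, which proves (i). They also give $u\ge2r+2$, except for the $8$-dimensional modules of ${}^3D_4(q)$ and the spin modules of ${}^2D_4(q)$. (Note that the modules of dimensions $3$, $5$ and $6$ in types $A_1$, $C_2$ and $A_3$ yield natural orthogonal factors.) If $u\ge2r+2$, then (ii) holds. In the two exceptional cases $\delta\ge2$, so $\nu\ll Q^2\le Q^{u/2-1}$.
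\end{proof}

Combining~\eqref{natural} with Lemma~\ref{nonnatural}, we see that every factor other than a natural $\SL_u(Q)$ satisfies
\begin{equation}\label{beta}
\nu\ll Q^{\beta(u)},\quad\text{where }\beta(2)=\tfrac12,\ \ \beta(3)=1,\ \ \beta(u)=\tfrac u2\text{ for }u\ge4.
\end{equation}
One configuration needs a closer look at eigenvalues.

\begin{lemma}\label{nine}
Let $w$ be a power of $p$, and let $g$ be an affine transformation of $\F_w^3\otimes\F_w^3$ with linear part $x\otimes y$, where $x,y\in\GL_3(w)$. Then $|g|\le10w^4$.
\end{lemma}
\begin{proof}
Since $g$ lies in a copy of $\GL_{10}(w)$, the $p$-part of $|g|$ is less than $10p$. If the eigenvalues of $x$ and $y$ all lie in $\F_{w^3}$, or all lie in $\F_{w^2}$, then the $p'$-part is less than $w^3$ and we are done. Otherwise one of $x,y$ is irreducible and the other has an eigenvalue in $\F_{w^2}\setminus\F_w$. Each then has three distinct eigenvalues, so $x\otimes y$ is semisimple. Also $1$ is not an eigenvalue of $x\otimes y$, so $g$ has a fixed point. Hence $|g|=|x\otimes y|\le\lcm(w^3-1,w^2-1)\le2w^4$.
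\end{proof}

\begin{proposition}\label{HA}
Let $K=W\rtimes H$.
\begin{enumerate}
\item[(i)] If $(H,W)$ is not in Table~$\ref{tabHA}$, then $\meo(K)\ll|W|^{1/2}$.
\item[(ii)] If $(H,W)$ is neither in line~$1$ of Table~$\ref{tabHA}$, nor in line~$2$ with component $\SL_d(q)$, then $\meo(K)\ll|W|^{3/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts $e\ge2$. Put $P=\nu_1\cdots\nu_t$. By Lemma~\ref{product}, we have $\meo(K)\ll|W|^{1/2}$ whenever
\begin{equation}\label{goal}
P\ll Q^{e/2-1}.
\end{equation}
If $t\ge3$, then $\sum u_j\le\frac12\prod u_j+2$, so~\eqref{divides} and~\eqref{trivial} give $P\le8Q^{\sum u_j-3}\le8Q^{e/2-1}$. If $t\le2$ and $\prod u_j\le e/2$, then $P\le4Q^{e/2-1}$. So we may assume that $t\in\{1,2\}$ and $\prod u_j=e$.

Part (ii) now follows from Lemma~\ref{product}. Indeed, for $t=1$ we use~\eqref{beta} and $1+\beta(e)\le3e/4$, and for $t=2$ we use~\eqref{trivial} and $u_1+u_2-1\le3u_1u_2/4$. We turn to (i).

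Suppose that $t=1$. A Hermitian factor would give line 5 of Table~\ref{tabHA}, so by Lemma~\ref{nonnatural} we may assume that $X_1$ is natural, with parameter $k$. Line 2 being excluded, $k\ge2$. If $X_1$ is not $\SL_e(q)$, then $e\ge3$ and $\lfloor e/2\rfloor/2\le e/2-1$, so~\eqref{goal} follows from~\eqref{natural}. If $X_1=\SL_e(q)$, then $k,e\ge3$, because lines 3 and 4 are excluded. The inequality $(e-1)/k\le e/2-1$ is equivalent to $(k-2)(e-2)\ge2$, so~\eqref{goal} holds unless $k=e=3$.

Suppose that $t=2$, with $u_1\le u_2$. If $u_1=2$, then no factor is a natural $\SL_{e/2}(Q)$, because line 3 is excluded. By~\eqref{trivial} and~\eqref{beta}, we get $P\ll Q$ if $u_2=2$, and $P\ll Q^{1+\beta(u_2)}\le Q^{u_2-1}$ if $u_2\ge3$. Thus~\eqref{goal} holds. If $u_1\ge3$, then $P\le4Q^{u_1+u_2-2}$, and~\eqref{goal} holds unless $u_1=u_2=3$.

Two cases remain, and in each we apply the Skolem--Noether theorem. In the first, $Q=q^3$ and $L\le Z\,\GL_3(q)$, acting on $W=F\otimes_{\F_q}\F_q^3$. In the second, a subgroup of index at most $2$ in $L$ lies in $\GL_3(Q)\otimes\GL_3(Q)$. Lemma~\ref{nine}, with $w=q$ or $w=Q$, gives $\meo(W\rtimes L)\le20|W|^{4/9}$. The other elements are covered by Lemma~\ref{product}.
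\end{proof}

\section{Proof of Theorem~\ref{anypower}}\label{sec:any}

\begin{notation}\label{types}
We divide the primitive groups $G$ into two classes.

(I) If $G$ has type AS, PA or HA, then $G\le K\wr\Sym(\ell)$ in product action on $\Delta^\ell$, with $\ell\ge1$. For AS and PA, the group $K$ is almost simple and primitive on $\Delta$, with socle $T$, and $N=T^\ell$. For HA we take $\Delta=W$ and $K=W\rtimes H$.

(II) If $G$ has type HS, HC, SD, CD or TW, then $N=T^\ell$ with $T$ non-abelian simple and $\ell\ge2$, and $n=|T|^j$ for an integer $j\ge\ell/2$. As an abstract group, $G$ embeds in $\Aut(N)=\Aut(T)\wr\Sym(\ell)$.
\end{notation}

\begin{proof}[Proof of Theorem~$\ref{anypower}$]
In this proof, ``bounded'' and ``large'' are meant in terms of $\alpha$.

Suppose that $G$ is in class (II). Then $\meo(G)\ge|T|^{\alpha\ell/2}$. Since $|\Aut(T)|\le|T|^2$, Lemma~\ref{wreath}(ii) bounds $\ell$. Lemma~\ref{wreath}(i) gives $\meo(\Aut(T))\ge|T|^{\alpha/2}$. By~\eqref{landau},~\eqref{order} and Lemma~\ref{rank}, either $|T|$ is bounded or $T$ has Lie type and bounded rank. So (4) holds.

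Now let $G$ be in class (I). By Lemma~\ref{wreath}(i),
\begin{equation}\label{descend}
\meo(K)\ge|\Delta|^\alpha.
\end{equation}
Suppose that $K$ is almost simple and $T$ has bounded order or bounded Lie rank, or that $K$ is affine and the parameter $e$ of Notation~\ref{factors} is bounded. Then $|K|$ is at most a bounded power of $|\Delta|$, because $m(T)\ge q^{1/2}$ for groups of Lie type and $|K|\le|W|^{e+2}$ for affine groups. Lemma~\ref{wreath}(ii) bounds $\ell$, and (4) holds. If $T=\Alt(m)$ with $m$ large, then (1) holds by~\eqref{landau},~\eqref{descend} and (A).

Suppose that $T$ is classical of large rank. By~\eqref{order},~\eqref{descend}, Lemma~\ref{rank} and (B), the action on $\Delta$ is a subspace action, of weight $\kappa$ say, and $\alpha D\le r+O_\alpha(1)$. For $d\ge10$, every row of Table~\ref{tabD} satisfies
\[
D\ge kd/5\qquad\text{and}\qquad D\ge\kappa r-3k^2.
\]
The first inequality bounds $k$, and the second then gives $\alpha\kappa\le1+O_\alpha(1/r)$. Since $\kappa$ is an integer and $r$ is large, $\kappa\le1/\alpha$. So (2) holds.

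Finally suppose that $K$ is affine and $e$ is large. Since $|\hat H:L|\le Q$, Lemma~\ref{product} and~\eqref{descend} give $Q^{\alpha e}\le Q^2\nu_1\cdots\nu_t$. In particular $t\ge1$. Number the factors so that $u_t$ is largest. By~\eqref{divides}, we have $t\le\log_2e$, and $u_j\le\sqrt e$ for $j<t$. Hence~\eqref{trivial} yields
\[
\log_Q\nu_t\ge\alpha e-2-\sqrt e\log_2e.
\]
By Lemma~\ref{nonnatural}(i), the factor $X_t$ is natural. Let $\kappa$ be the weight of $W$ as a module for $X_t$. Then~\eqref{natural} gives $\nu_t\ll Q^{e/\kappa}$, so $1/\kappa\ge\alpha-o(1)$ as $e\to\infty$. Again $\kappa\le1/\alpha$ for large $e$, and (3) holds.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{main} for groups in class (II)}

\begin{proposition}\label{diagonal}
Let $G$ be in class \emph{(II)} of Notation~$\ref{types}$. If $G$ is as in Theorem~$\ref{main}(3)$, then $\meo(G)\ll n^{2/3}$. Otherwise $\meo(G)\ll\sqrt n$.
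\end{proposition}
\begin{proof}
We use Lemma~\ref{wreath}(i) throughout. By~\eqref{order}, $|\Aut(T)|\ll|T|^{3/2}$. If $j\ge3$, then, since $\ell\le2j$ and $|T|\ge60$,
\[
\meo(G)\le4^j|\Aut(T)|\ll4^{j-3}|T|^{3/2}\le|T|^{j/2}.
\]
Let $j\le2$. If $T$ is not $\PSL_2(q)$, then $\meo(G)\le\meo(\Aut(T))^{2j}\ll|T|^{j/2}$ by Lemma~\ref{rank}. So let $T=\PSL_2(q)$ with $q=p^f$. Then $\exp(\Aut(T))$ divides $fp(q^2-1)$, which is less than $q^3$. If $j=2$, this gives $\meo(G)\le16q^3\ll|T|=\sqrt n$. If $j=1$, then $\ell=2$, the group $G$ is as in Theorem~\ref{main}(3), and $\meo(G)\ll q^2\ll n^{2/3}$.
\end{proof}

\subsection{Three families of product actions}

The point of the next proposition is that the implied constant does not depend on $\ell$.

\begin{proposition}\label{borderline}
Let $K$ be an almost simple group on $\Delta$ with socle $T$, where $(T,\Delta)$ is one of the following:
\begin{enumerate}
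\item[(a)] $\PSL_d(q)$, with $q\ge3$, on non-incident point--hyperplane pairs;
\item[(b)] $\PSU_d(q)$ on non-degenerate $1$-spaces;
\item[(c)] $\Omega_{2r+1}(q)$, with $q$ odd, on an orbit of non-degenerate $1$-spaces, or $\Sp_{2r}(q)$, with $q\ge4$ even, on the quadratic forms of a given type.
\end{enumerate}
Then $\meo(K\wr\Sym(\ell))\ll|\Delta|^{\ell/2}$ for all $\ell\ge1$.
\end{proposition}
\begin{proof}
Put $x=|\Delta|^{1/2}$. In the three cases $|\Delta|$ equals
\[
\frac{q^{d-1}(q^d-1)}{q-1},\qquad\frac{q^{d-1}(q^d-(-1)^d)}{q+1},\qquad\frac{q^r(q^r\pm1)}2.
\]
Thus $q^r\ll x$, and $\meo(K)\le Cx$ for an absolute constant $C\ge1$. For $r$ below any fixed bound, the result follows from Lemma~\ref{wreath}, using (ii) for large $\ell$ and (i) for the other values. So we may assume that $r$ is large. Then $x$ is at least $q^r$, $q^{r-1}$ and $(q^r+1)/2$ in cases (a), (b) and (c) respectively.

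\smallskip
\noindent\textsc{Claim.} \emph{There is a set $\mathcal A$ of at most three positive integers such that, if $y\in K$ has order prime to $2p$, then $|y|$ divides $ab$ for some $a\in\mathcal A$ and some positive integer $b\le x$ with $ab\ll x$.}
\smallskip

We include $1$ in $\mathcal A$. Suppose first that $y\notin\Inndiag(T)$. As $|y|$ is odd, $y$ lies in the coset of a field automorphism of order $k$, with $3\le k\le2f\le q$. Lemma~\ref{lang}, applied within $\mathrm{P}\GamL_d(q^2)$ in case (b), gives $|y|\ll kq^{2r/k}\le q^{1+2r/3}$. Since $r$ is large, $|y|\le q^{r-1}\le x$, and we take $a=1$ and $b=|y|$.

Otherwise $y$ is semisimple and lies in a maximal torus of $\Inndiag(T)$. We use the standard description of these tori; see for example~\cite{BG}.

Put $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in case (b). The torus is the quotient, by the scalars, of a product of cyclic groups of orders $q^{d_i}-\varepsilon^{d_i}$, where $d=d_1+\dots+d_s$. If $s=1$, take $a=(q^d-\varepsilon^d)/(q-\varepsilon)$ and $b=1$. If $s\ge2$, take
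\[
a=q-\varepsilon,\qquad b=\prod_{i=1}^s\frac{q^{d_i}-\varepsilon^{d_i}}{q-\varepsilon}.
\]
In case (a) we have $b\le q^d/(q-1)^2\le q^r$, because $q\ge3$. In case (b) we have $b\le q^{d-s}\le q^{r-1}$. In both cases $ab\ll q^r$, as required.

In case (c), $|y|$ divides $\Lambda=\lcm_i(q^{r_i}-\varepsilon_i)$, where $r=r_1+\dots+r_s$ and $\varepsilon_i=\pm1$. If $q$ is odd, take $a=2$ and $b=\prod_i\frac12(q^{r_i}-\varepsilon_i)$. Then $b\le\frac12(q^r+1)$, by repeated use of the inequality $\frac12(A+1)\cdot\frac12(B+1)\le\frac12(AB+1)$ for $A,B\ge1$.

Now let $q\ge4$ be even. By~\cite[Lemma~2.9]{GMPS}, any least common multiple of the above form satisfies $\Lambda\le q^{r+1}/(q-1)$. Let $v$ be the $2$-part of $r$. If $\Lambda$ is divisible by some $a\in\{q-1,q^v+1\}$, take $b=\Lambda/a\le\frac49q^r\le x$. If not, then every $\varepsilon_i$ is $-1$ and no $r_i$ has $2$-part $v$. The least $2$-part $v'$ of the $r_i$ therefore occurs at least twice, say for $r_1$ and $r_2$. So $q^{v'}+1$ divides both $q^{r_1}+1$ and $q^{r_2}+1$. Applying the same lemma to $r_2,\dots,r_s$ gives
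\[
\Lambda\le\frac{q^{r_1}+1}{q+1}\cdot\frac{q^{r-r_1+1}}{q-1}\le\frac{q^r}{q-1}\le x,
\]
and we take $a=1$ and $b=\Lambda$. This proves the claim.

\smallskip
Let $g\in K\wr\Sym(\ell)$, and write $|g|=\lcm_i(\lambda_i|y_i|)$ as in~\eqref{cycles}. We may assume that $x\ge2C$. Then each term with $\lambda_i\ge2$ is at most $\lambda_iCx\le x^{\lambda_i}$. Among the terms with $\lambda_i=1$, set aside one with largest $2$-part and one with largest $p$-part. Each of these, at most two, terms is at most $Cx$. The remaining terms with $\lambda_i=1$ may be replaced by their $\{2,p\}'$-parts without changing the least common multiple. Sort them according to the integer $a\in\mathcal A$ supplied by the claim. If $h\ge1$ terms share the same $a$, their least common multiple divides a product $ab_1\cdots b_h\ll x^h$. There are at most three such classes, so $|g|\ll x^\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: the upper bound}

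Let $G$ be primitive and in none of the cases (1)--(4) of Theorem~\ref{main}. We must show that $\meo(G)\ll\sqrt n$. By Proposition~\ref{diagonal} we may assume that $G$ is in class (I), and then $\meo(K)\ll|\Delta|^{1/2}$ by Propositions~\ref{AS} and~\ref{HA}. We may also assume that $\meo(G)\ge\sqrt n$, so that Theorem~\ref{anypower} applies with $\alpha=1/2$.

Case (1) of that theorem is excluded by hypothesis. So is case (3), because a module of weight at most $2$ belongs to line 2 or 3 of Table~\ref{tabHA}. In case (2), Table~\ref{tabD} shows that the subspace actions of weight at most $2$ missing from Table~\ref{tabAS} all occur in Proposition~\ref{borderline}, which gives the result. In case (4), $\ell$ is bounded by an absolute constant, so $\meo(G)\le\meo(K)^\ell\ll\sqrt n$.\qed

\subsection{Proof of Theorem~\ref{main}: every family is needed}

For each case and each line we exhibit primitive groups, covered by no other case or line, for which $\meo(G)/\sqrt n$ is unbounded.

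For case (1) take $\Sym(n)$. For case (3) take $G=\PSL_2(q)^2$ with $q$ even. Here $n<q^3$, and there is an element of order $q^2-1$.

For lines 1--6 of Table~\ref{tabAS}, take $d=6$ in line 6 and $d=10$ in the other lines, and let $q\to\infty$. Take $G=\Aut(T)$ in line 3 and $G=T$ otherwise. Then $n\ll q^{2r-1}$. On the other hand $T$ has an element of order $\gg q^r$, arising from a cyclic torus of order $(q^d-1)/(q\mp1)$ or $q^r\pm1$ in the corresponding matrix group.

For lines 7 and 8, given $\ell$, put $M=(2\ell)!$, $a_i=1+iM$ for $1\le i\le2\ell$, and $d=2+(2\ell+1)M$. The $a_i$ are pairwise coprime, and hence so are the numbers $2^{a_i}-1$. Since $a_i+a_{2\ell+1-i}=d$, we may place two Singer cycles in each coordinate of $\GL_d(2)^\ell\le\Sp_{2d}(2)^\ell$ to obtain an element of order
\[
\prod_{i=1}^{2\ell}(2^{a_i}-1)\ge\tfrac12\,2^{d\ell}.
\]
Let $K$ be $\Aut(\PSL_d(2))$ acting as in line 7, or $\Sp_{2d}(2)$ acting as in line 8. Then $|\Delta|=2^{d-1}(2^d\pm1)\le\frac34\,4^d$. So $G=K\wr\Sym(\ell)$ satisfies $\meo(G)/\sqrt n\ge\frac12(4/3)^{\ell/2}$.

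For Table~\ref{tabHA} take $G=W\rtimes H$, with $H$ as below and $p$ a large prime.
\[
\begin{array}{c|l|c|l}
\text{Line}&H&\sqrt n&\meo(H)\gg\\\hline
1&\GL_1(p)&p^{1/2}&p-1\\
2&\GL_2(p)&p&p^2-1\\
2&\F_p^\times\Sp_4(p),\ \ \F_p^\times\Omega_4^-(p)&p^2&(p-1)(p^2+1)\\
2&\F_{p^2}^\times\SU_3(p)&p^3&(p^2-1)(p^2-p+1)\\
3&\GL_2(p)\otimes\GL_3(p)&p^3&(p+1)(p^3-1)\\
4&\F_{p^3}^\times\SL_2(p)&p^3&p(p^3-1)\\
5&\F_p^\times\cdot(\text{image of }\SL_3(p^2))&p^{9/2}&(p-1)(p^4+p^2+1)
\end{array}
\]
Where the last entry is a product, its two terms have greatest common divisor at most $3$ and are, up to bounded factors, the orders of two commuting elements of $H$. For large $p$, every subgroup of $H$ of index at most $\dim_{\F_p}W$ is irreducible. So $H$ is a primitive linear group, as required.\qed

\section{Proofs of Theorems~\ref{threequarters} and~\ref{length}}\label{sec:last}

\begin{proof}[Proof of Theorem~$\ref{threequarters}$]
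Let $G$ be primitive and outside the stated families, with $\meo(G)\ge n^{3/4}$. We show that $\meo(G)\ll n^{3/4}$. By Proposition~\ref{diagonal} we may assume that $G$ is in class (I). Apply Theorem~\ref{anypower} with $\alpha=3/4$. A weight that is at most $4/3$ equals $1$, so cases (1)--(3) are excluded and $\ell$ is bounded. Propositions~\ref{AS}(ii) and~\ref{HA}(ii) now give $\meo(G)\le\meo(K)^\ell\ll n^{3/4}$.

The exponent cannot be lowered, since $\PGL_4(q)$ has degree $(q^2+1)(q^2+q+1)$ on $2$-spaces and contains an element of order $(q^4-1)/(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{length}$]
Lemma~\ref{wreath}(i) gives $m(T)^{\ell/2}\le2^\ell\exp(\Aut(T))$. As $m(T)\ge5$, we obtain
\begin{equation}\label{ell}
\ell\le\frac{2\log\exp(\Aut(T))}{\log(m(T)/4)}.
\end{equation}
For classical $T$ the numerator is $\ll d^2\log q$ and the denominator is $\gg d\log q$, so $\ell\ll d$. In the rest of the proof, $\eta>0$ is small and fixed.

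Let $T=\Alt(m)$. By the prime number theorem, $\log\exp(\Sym(m))=\log\lcm(1,\dots,m)=(1+o(1))m$, and~\eqref{ell} gives the stated bound. Conversely, for large $m$ the integer $\ell=\lfloor(2-\eta)m/\log m\rfloor$ exceeds the number of primes up to $m$. So $\Sym(m)\wr\Sym(\ell)$, of degree $n=m^\ell$, has an element of order $\lcm(1,\dots,m)$, whereas $\log\sqrt n\le(1-\eta/2)m$.

Let $T=\PSL_d(q)$, and put $\Lambda_d=\lcm(q-1,q^2-1,\dots,q^d-1)$. We estimate $\Lambda_d$ by the method used for Fibonacci numbers in~\cite{MG}. Let $\Phi_i$ be the $i$th cyclotomic polynomial and $\varphi$ Euler's function. If a prime $\rho$ divides $\Phi_i(q)$, then $i$ is a power of $\rho$ times the order of $q$ modulo $\rho$. All such $i\le d$ therefore divide the largest of them, and it follows that $\Lambda_d=\prod_{i\le d}\Phi_i(q)$. Since $\prod_{j\ge1}(1-q^{-j})>1/4$, M\"obius inversion gives $q^{\varphi(i)}/4\le\Phi_i(q)\le4q^{\varphi(i)}$. Hence, uniformly in $q$,
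\[
\log_q\Lambda_d=\sum_{i\le d}\varphi(i)+O(d)=(3/\pi^2+o(1))d^2.
\]
Now $\exp(\Aut(T))$ divides $2fp^{\lceil\log_pd\rceil}\Lambda_d$, and $m(T)\ge q^{d-1}$ for $d\ge5$. So~\eqref{ell} gives $\ell\le(6/\pi^2+o(1))d$.

Conversely, let $\ell=\lfloor(6/\pi^2-\eta)d\rfloor$. Since $6/\pi^2>1/2$, we have $\ell\ge d/2$ for large $d$. The group $\PGL_d(q)$ has an element of order $q^i-1$ for each $i$ with $(d-1)/2<i\le d-1$, and every positive integer less than $d$ divides one of these values of $i$. So $\PGL_d(q)\wr\Sym(\ell)$ has an element of order $\Lambda_{d-1}$. In its action on $\ell$-tuples of points, $\log_q\sqrt n\le d\ell/2\le(3/\pi^2-\eta/2)d^2$. Thus $\Lambda_{d-1}>\sqrt n$ for all large $d$.
\end{proof}

\end{document}
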